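\documentclass{llncs}
\usepackage{times}
\usepackage{latexsym,amsmath,amssymb,url}
\newcommand{\E}{\mathbb{E}}
\newcommand{\len}{{\rm len}}

\begin{document}

\title{Systems of Small Maximum Excess: Structure, Sparsification and Subexponential Time for Max-$r$-Lin2 Above Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
The problem \textsc{Max-$r$-Lin2-AA} asks whether some assignment beats the average by $k$ in a weighted system of linear equations over $\mathbb{F}_2$ with at most $r$ variables each. For fixed $r$ it has a kernel with $O(k)$ variables, and hence an algorithm of running time $2^{O(k)}$ plus a polynomial. The kernel may have $\Theta(k^2)$ equations.

We describe the {\sc No}-instances, which addresses a question of Crowston et al.\ (2011) for every fixed $r$. Once $\varepsilon k$ suitable variables are fixed, the objective function is a sparse polynomial plus a sum of products of pairs of polynomials, with $O(k)$ monomials in all. We deduce a sparsification lemma: every instance reduces deterministically to $2^{\varepsilon k}$ instances of {\sc 3-Sat} with $O(k)$ clauses. So for $r\ge 2$ the problem can be solved in time $2^{o(k)}$ plus a polynomial if and only if {\sc 3-Sat} has a subexponential algorithm. With the {\sc 3-Sat} algorithms announced in October 2026, this running time follows for \textsc{Max-$r$-Lin2-AA}, for every {\sc Max-$r$-CSP} over a fixed domain parameterized above average, and for {\sc Max Cut} parameterized above the Edwards-Erd{\H o}s bound.
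\end{abstract}

\pagestyle{plain}

\section{Introduction}\label{sec:intro}

\noindent{\bf 1.1 Max-$r$-Lin2-AA and Its Running Time.}
Consider a system $S$ of equations $\prod_{i\in I_j}x_i=b_j$ in variables $x_1,\ldots,x_n\in\{-1,1\}$, with positive integral weights $w_j$ that sum to $W$. A random assignment satisfies weight $W/2$ on average. Mahajan et al.\ \cite{MRS} proposed to take the gain over this value as a parameter.
\begin{quote}
{\sc Max-$r$-Lin2-AA}\\ \nopagebreak
\emph{Instance:} A system $S$ as above with $1\le |I_j|\le r$ for all $j$, and an integer $k\ge 1$.\\ \nopagebreak
\emph{Question:} Does some assignment satisfy weight at least $W/2+k$?
\end{quote}
The \emph{excess} of $S$ is the function $f(x)=\sum_j w_jb_j\prod_{i\in I_j}x_i$, and the question is whether $\max f\ge 2k$. Every Boolean constraint satisfaction problem of arity $r$, parameterized above average, reduces to this one \cite{AGKSY}. Throughout, $r$ is fixed.

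Gutin et al.\ \cite{GKSY} gave a kernel with $O(k^2)$ equations. The number of variables was lowered to $O(k\log k)$ in \cite{CGJKR}, to $O(k)$ by Kim and Williams \cite{KW}, and to $(2k-1)r$ by Crowston et al.\ \cite{CFG}. Exhaustive search in the last two kernels takes time $2^{O(k)}$. Kim and Williams showed that this is optimal under the Exponential Time Hypothesis (ETH), so the question seemed closed.

In October 2026 two preprints \cite{Claude,OpenAI} announced that ETH is false, by giving deterministic $2^{o(N)}$-time algorithms for {\sc 3-Sat} on $N$ variables. Kundu et al.\ \cite{KPSXZ} have transferred this speed-up to many parameterized problems, including {\sc MaxSat} above $m/2$, which has a kernel with $O(k)$ clauses. They also show that for some other problems such a transfer would imply FPT$=$W[1].

For {\sc Max-$r$-Lin2-AA}, having $O(k)$ variables is not enough. The kernel can have $\Theta(k^2)$ equations, and the direct encoding of their sum needs $\Theta(k^2)$ auxiliary variables. The sparsification lemma of Impagliazzo et al.\ \cite{IPZ} applies only to constraints that must all hold. We know of no analogue for exact optimization over dense instances (see the discussion in \cite{Maj}), and the fastest algorithms we know for dense {\sc Max-3-Sat} remain exponential \cite{CIMY}.

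One therefore has to understand why a dense system can have small maximum excess. Crowston et al.\ \cite[Section 6]{CFG} asked for a structural characterization of such systems and suggested that it might lead to faster algorithms. The basic dense example is the system $x_ix_j=-1$, $1\le i<j\le n$, for which $2f=n-(x_1+\cdots+x_n)^2$.

\vspace{3mm}

\noindent{\bf 1.2 Main Results and Structure of the Paper.}
Our main results are Theorems \ref{thm:structure} and \ref{thm:sparse}. The first says that products like the one in this example account for all density outside a small set of variables. Suppose that $n\le K$ and $\max f\le K$. For every $\varepsilon>0$, the cube splits into at most $2^{\varepsilon K}$ subcubes, on each of which
\begin{equation}\label{eq:form}
2f=P+Q_1R_1+\cdots+Q_pR_p ,
\end{equation}
where the polynomials on the right have $O(K)$ monomials altogether. The identity is exact. Theorem \ref{thm:sparse} is the resulting sparsification lemma: an instance of {\sc Max-$r$-Lin2-AA} reduces to $2^{\varepsilon k}$ formulas in 3-CNF with $O(k)$ clauses each.

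Section \ref{sec:prelim} collects some tools. In Section \ref{sec:local} we show that, outside a few variables, every equation is covered by two cliques of one graph of bounded degree. This turns $f$ into a quadratic form in $O(K)$ monomials. Section \ref{sec:quad} treats integral quadratic forms that are not very negative on the cube. Our form has this property only for a \emph{typical} setting of the exceptional variables. In Section \ref{sec:main} a congruence modulo a power of two carries the structure over to \emph{every} setting, and both theorems follow. Section \ref{sec:app} contains applications and Section \ref{sec:open} open problems.

Several ingredients come from earlier work. Lemma \ref{lem:gain} combines the sum-free sets of \cite{CGJKR,CFG} with majority rounding in the manner of Shearer \cite{She} and Barak et al.\ \cite{Barak}. Lemma \ref{lem:clean} uses truncation as in Charikar and Wirth \cite{CW}. The congruence is a form of the usual self-correction of low-degree polynomials \cite{AKKLR}.

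The closest structural results concern graphs. Hoffman \cite{Hof} described graphs of bounded least eigenvalue in terms of cliques (see also \cite{KKY}, and \cite{GMST} for signed graphs), and Lemma \ref{lem:split} is modelled on his theorem. By \cite{BHT,JMTZ}, graphs whose maximum cut is very close to half the edges contain large cliques or are close to unions of cliques. We need an exact description, for arbitrary integral weights and arbitrary fixed arity.

\vspace{3mm}

\noindent{\bf 1.3 Corollaries of Theorem \ref{thm:sparse}.}
For every $r\ge2$, {\sc Max-$r$-Lin2-AA} is solvable in time $2^{o(k)}+|S|^{O(1)}$ if and only if {\sc 3-Sat} is solvable in subexponential time (Theorem \ref{thm:equiv}). Given a subexponential algorithm for {\sc 3-Sat}, the same bound holds for {\sc Max-$r$-Sat} above average, the problem of Alon et al.\ \cite{AGKSY}, and for every {\sc Max-$r$-CSP} over a fixed domain. It also holds for {\sc Max Cut} and {\sc Balanced Subgraph} above the Edwards-Erd{\H o}s bound. To our knowledge, the best previous bounds for all these problems have the form $2^{O(k)}$ \cite{KW,CFG,CJM,CGJM,EM}.

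None of our proofs depends on \cite{Claude,OpenAI}. Those preprints, which we have not verified, are needed only to supply the {\sc 3-Sat} algorithm. We do not treat equations of unbounded length.

\vspace{3mm}

\noindent{\bf 1.4 Conventions.}
All algorithms are deterministic, and $|S|$ is the length of the input. We call {\sc 3-Sat} \emph{subexponential} if one algorithm decides every 3-CNF formula $\varphi$ on $N$ variables in time $2^{o(N)}|\varphi|^{O(1)}$. Unless stated otherwise, constants and the exponents of polynomial running times may depend on $r$ and on the rational number $\varepsilon>0$. All of them are computable from $r$ and $\varepsilon$.

\section{Maximum Excess and Blocky Matrices}\label{sec:prelim}

For $E\subseteq[n]$ let $\chi_E(x)=\prod_{i\in E}x_i$. A \emph{polynomial} is a function $g=\sum_E c_E\chi_E$ on $\{-1,1\}^n$ with integral coefficients. Its \emph{length} is $\len(g)=\sum_E|c_E|$. The excess functions of our systems are exactly the polynomials $f$ of degree at most $r$ with $\E f=0$.

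\begin{lemma}\label{lem:kernel}{\rm\cite[Theorem 5]{CFG}}
In polynomial time one can either recognize an instance of {\sc Max-$r$-Lin2-AA} as a {\sc Yes}-instance, or replace it by an equivalent instance with the same $k$ and at most $(2k-1)r$ variables.
\end{lemma}

The next lemma is essentially the kernel of \cite{GKSY}.

\begin{lemma}\label{lem:length}
A polynomial $g$ of degree at most $r$ satisfies $\len(g)\le e^{2r}(\E|g|)^2$. If also $\E g=0$ and $\max g\le K$, then $\len(g)\le 4e^{2r}K^2$.
\end{lemma}
\begin{proof}
By integrality $\len(g)\le\sum c_E^2=\E g^2$, and $\E g^2\le e^{2r}(\E|g|)^2$ by hypercontractivity \cite[Theorem 9.22]{OD}. If $\E g=0$, then $\E|g|=2\,\E\max(g,0)\le 2K$.\qed
\end{proof}

Following \cite{HHH}, a $(0,1)$-matrix is \emph{blocky} if its ones form rectangles $I_1\times J_1,\ldots,I_p\times J_p$, where the $I_j$ are pairwise disjoint and so are the $J_j$. A matrix is \emph{$s$-blocky} if it is a sum of at most $s$ blocky matrices, each taken with sign $+$ or $-$.

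\begin{lemma}\label{lem:blocky}
Let $a,s,B$ be constants.
\begin{enumerate}
\item[(a)] If $A_1,\ldots,A_a$ are $s$-blocky and $\phi:\mathbb{Z}^a\to\{-B,\ldots,B\}$, then the matrix obtained by applying $\phi$ entrywise is $s'$-blocky, where $s'$ depends only on $a,s,B$.
\item[(b)] Let $G$ be a symmetric integral matrix in which the absolute values in each row sum to at most $s$. For each $i$ in a set $X$ let $L_i$ be a list of at most $s$ indices of $G$. Then $A(i,j)=\sum_{u\in L_i}\sum_{v\in L_j}G(u,v)$ is $2s^3$-blocky.
\end{enumerate}
The new representations can be computed from the given ones in polynomial time.
\end{lemma}
\begin{proof}
(a) The matrix is a bounded integral function of at most $as$ blocky matrices. Write this function as a multilinear polynomial in $(0,1)$-variables. Its coefficients are bounded integers. Each monomial gives a blocky matrix, because the all-ones matrix is blocky and so is an entrywise product of blocky matrices.

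(b) By K{\H o}nig's edge-coloring theorem, the positive and the negative part of $G$ are each a sum of $s$ partial permutation matrices. Fix one such partial permutation $\pi$ and two positions $\alpha,\beta\le s$. The pairs $(i,j)$ for which $\pi$ maps entry $\alpha$ of $L_i$ to entry $\beta$ of $L_j$ form a blocky matrix.\qed
\end{proof}

\section{Covering Equations by Two Cliques}\label{sec:local}

Let $f=\sum_E c_E\chi_E$ have degree at most $r$ and mean zero. For $Z\subseteq[n]$ we write $z$ for the restriction of $x$ to $Z$, and we expand
$$f=\sum_{F\subseteq[n]\setminus Z}f_F(z)\chi_F(x),\qquad f_F(z)=\sum_{U\subseteq Z}c_{F\cup U}\chi_U(z).$$
Let ${\cal H}_Z$ consist of the nonempty sets $E\setminus Z$ with $c_E\ne0$. We have $\E f_\emptyset=0$. For $F\in{\cal H}_Z$ we have $\E|f_F|\ge1$, since $f_F$ has a nonzero integral coefficient. The symmetric difference of the members of a family $\cal Q$ is denoted by $\triangle{\cal Q}$.

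\begin{lemma}\label{lem:gain}
Let ${\cal P}\subseteq{\cal H}_Z$ and $Y\subseteq[n]\setminus Z$. Suppose that each member of $\cal P$ contains exactly one element of $Y$, and each element of $Y$ lies in at most $\Delta$ members. Call ${\cal Q}\subseteq{\cal P}$ \emph{odd} if each element of $Y$ lies in an odd number of its members or in none. If $\triangle{\cal Q}\notin{\cal H}_Z$ for every odd $\cal Q$ with $2\le|{\cal Q}|\le r\Delta$, then $\max f\ge|{\cal P}|/\sqrt{3\Delta}$.
\end{lemma}
\begin{proof}
Choose all variables outside $Y$ uniformly at random. Let $\sigma_F\in\{-1,1\}$ satisfy $\sigma_Ff_F(z)=|f_F(z)|$. For $i\in Y$ let ${\cal P}_i=\{F\in{\cal P}: i\in F\}$. Choose the variables $x_i$, $i\in Y$, independently, with means
$${\rm sgn}\Big(\sum_{F\in{\cal P}_i}\sigma_F\chi_{F\setminus\{i\}}(x)\Big),\qquad\mbox{where }{\rm sgn}(0)=0.$$
The function ${\rm sgn}(t_1+\cdots+t_d)$ on $\{-1,1\}^d$ is odd, so its Fourier expansion has only monomials of odd degree. The coefficient of each $t_j$ is $\E|t_1+\cdots+t_d|/d$. This is at least $1/\sqrt{3d}$ by H{\"o}lder's inequality, as the sum has second moment $d$ and fourth moment at most $3d^2$.

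Fix $z$ and $G\in{\cal H}_Z$, and insert these expansions into $\E[\chi_G\mid z]$. The terms are indexed by the families $\cal Q$ that consist of an odd number of members of ${\cal P}_i$ for each $i\in G\cap Y$. Such a family is odd and has at most $r\Delta$ members, and its term has mean zero unless $\triangle{\cal Q}=G$. By hypothesis this forces ${\cal Q}=\{G\}$. So $\E[\chi_G\mid z]=0$ for $G\notin{\cal P}$, and $\sigma_G\,\E[\chi_G\mid z]\ge1/\sqrt{3\Delta}$ for $G\in{\cal P}$. The mean of $f$ under our distribution is therefore at least $\sum_{G\in{\cal P}}\E|f_G|/\sqrt{3\Delta}$.\qed
\end{proof}

Let $\Gamma$ be a graph. By a \emph{clique} we always mean a nonempty clique with at most $r$ vertices. Two cliques \emph{touch} if they intersect or are joined by an edge; in particular, a clique touches itself. Let $\theta_\Gamma(F)$ be the least number of cliques that partition $F$. It cannot increase when $F$ shrinks or $\Gamma$ gains edges.

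\begin{lemma}\label{lem:local}
If $\max f\le K$, then in polynomial time we can find a set $Z$ with $|Z|\le\varepsilon K$ and a graph $\Gamma$ on $[n]\setminus Z$ of maximum degree $O(1)$ such that $\theta_\Gamma(F)\le2$ for all $F\in{\cal H}_Z$.
\end{lemma}
\begin{proof}
Say that $(Z,\Gamma)$ is \emph{$(d,q)$-good} if all $F\in{\cal H}_Z$ with $|F|>d$ have $\theta_\Gamma(F)\le2$, and all with $|F|=d$ have $\theta_\Gamma(F)\le q$. The empty set with the edgeless graph is $(r,r)$-good, and a $(d,2)$-good pair is $(d-1,d-1)$-good. So it suffices to turn a $(d,q)$-good pair with $q\ge3$ into a $(d,q-1)$-good pair, adding at most $\varepsilon K/r^2$ elements to $Z$ and keeping the degrees bounded.

Let $D$ bound the number of cliques of $\Gamma$ that touch any one clique. Let $\Delta$ be a large constant, chosen below, and put $\rho=r\Delta$. A \emph{candidate} is a set $F\in{\cal H}_Z$ with $|F|=d$ and $\theta_\Gamma(F)=q$. Partition each candidate into cliques $F^1,\ldots,F^q$, its \emph{parts}, so that the \emph{first part} $F^1$ is a largest one.

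We build a family $\cal P$ greedily. Let $\Gamma_{\cal P}$ be $\Gamma$ together with all edges inside members of $\cal P$. Add a candidate to $\cal P$ as long as there is one such that
\begin{itemize}
\item each of its vertices lies in fewer than $\Delta$ members of $\cal P$, and
\item any two of its parts are at distance more than $\rho$ in $\Gamma_{\cal P}$.
\end{itemize}
At the end, obtain $Z'$ from $Z$ by adding the vertices that lie in $\Delta$ members. Join two vertices outside $Z'$ in $\Gamma'$ if their distance in $\Gamma_{\cal P}$ is at most $\rho+2$. Then $\Gamma'$ has bounded degree. A candidate disjoint from $Z'$ has two parts at distance at most $\rho$, and their union is a clique of $\Gamma'$. Every other member of ${\cal H}_{Z'}$ of size at least $d$ either lies in a member of ${\cal H}_Z$ of size more than $d$, or has size $d$ and $\theta_\Gamma<q$. Thus $(Z',\Gamma')$ is $(d,q-1)$-good.

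It remains to bound $|{\cal P}|$. Give each clique of $\Gamma$ an independent uniform label from $\{0,\ldots,q\}$. Keep $F\in{\cal P}$ if, for each $j$, the part $F^j$ has label $j$ and all other cliques touching $F^j$ have label $0$. No two parts of $F$ touch, so $F$ is kept with probability at least $c=(q+1)^{-qD}$. Fix labels for which the kept family ${\cal P}^*$ has at least $c|{\cal P}|$ members. Distinct parts occurring in ${\cal P}^*$ do not touch, and each has the same position in all members that use it. Let $Y$ contain one vertex from each first part.

We check the hypothesis of Lemma \ref{lem:gain} for ${\cal P}^*$ and $Y$. Let ${\cal Q}\subseteq{\cal P}^*$ be odd with $2\le|{\cal Q}|\le\rho$, and put $G=\triangle{\cal Q}$. The incidence graph between the members of $\cal Q$ and their parts is a forest. Indeed, on a cycle, the member that entered $\cal P$ last would have had two parts at distance less than $\rho$. The set $G$ contains every first part, since $\cal Q$ is odd, and every part that belongs to only one member.

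\begin{description}
\item[Case 1:] Only first parts are shared. Then $G$ is the union of $\cal Q$. It has more than $d$ vertices and contains at least $q\ge3$ parts.
\item[Case 2:] Some other part is shared. Delete the first parts from the forest and take a longest path whose two ends $F,F'$ are members of $\cal Q$. Apart from its first part, each of $F,F'$ has exactly one shared part. That part has fewer than $d/2$ vertices, as the first part is no smaller and $q\ge3$. The first parts of $F$ and $F'$ differ, since there is no cycle. So $G$ contains $2(q-1)\ge4$ distinct parts, with more than $d$ vertices in total.
\end{description}

In both cases $|G|>d$ and $\theta_\Gamma(G)\ge3$, so $G\notin{\cal H}_Z$. Lemma \ref{lem:gain} gives $c|{\cal P}|\le K\sqrt{3\Delta}$. Hence
$$|Z'\setminus Z|\le r|{\cal P}|/\Delta\le \sqrt3\,rK/(c\sqrt\Delta).$$
As $c$ does not depend on $\Delta$, this is at most $\varepsilon K/r^2$ for large $\Delta$.\qed
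\end{proof}

\section{Integral Quadratic Forms}\label{sec:quad}

In this section $A$ is a symmetric integral matrix indexed by a set $X$, with zero diagonal and entries of absolute value at most $B$. The unit vector at $w\in X$ is $e_w$. Let $h\ge3$ and $s$ be integers. A vector $\mu\in\mathbb{R}^X$ is \emph{small} if its entries are integral multiples of $s^{-2h-2}$ and $\|\mu\|_2\le s^{-1/4}$. A small vector has at most $s^{4h+4}$ nonzero entries, so for fixed $h,s$ we can list all of them in polynomial time. We call $A$ \emph{stable} if
$$(e_w+\mu)^TA(e_w+\mu)\ge1-h\qquad\mbox{for all $w\in X$ and all small $\mu$.}$$

Stability is weaker than a bound on the least eigenvalue. We use it because the usual passage from the cube to eigenvalues loses a logarithmic factor, whereas the bound in the next lemma does not depend on $s$.

\begin{lemma}\label{lem:clean}
Let $s$ be large enough in terms of $h$ and $B$. If $u^TAu\ge-L$ for all $u\in[-1,1]^X$, then in polynomial time we can find at most $8L/(h-2)$ indices whose deletion leaves a stable matrix.
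\end{lemma}
\begin{proof}
Put $\gamma=s^{-1/4}$. We collect vectors $v_a=e_{w_a}+\mu_a$, $a=1,\ldots,M$, that violate stability. Let $X_0$ consist of the indices $w_a$ chosen so far and the indices $j$ whose \emph{load} $\sum_a\mu_a(j)^2$ is at least $\gamma$. We continue while there is a violation with $w$ and the support of $\mu$ outside $X_0$. At the end, deleting $X_0$ leaves a stable matrix. The $w_a$ are distinct and each load is at most $2\gamma$. The total load is at most $M\gamma^2$, so $|X_0|\le2M$.

Let $U=\sum_a\xi_av_a$ with independent uniform signs $\xi_a$. Then $\E\,U^TAU\le(1-h)M$. Obtain $u$ by truncating each coordinate of $U$ to $[-2,2]$. The coordinate $U_j$ differs from $\sum_a\xi_a\mu_a(j)$ by at most 1. So $\E U_j^4=O(1)$, and Hoeffding's inequality gives $\Pr[u_j\ne U_j]\le2e^{-1/(4\gamma)}$. By the Cauchy-Schwarz inequality,
$$|\E u_iu_j-\E U_iU_j|=O(e^{-1/(8\gamma)}),$$
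with an absolute constant. If $i\neq j$ and no $v_a$ has both in its support, then $U_i,U_j$ are independent and symmetric, and both expectations vanish. There are at most $M(s^{4h+4}+1)^2$ other pairs. So for large $s$ truncation changes the expected value of the form by at most $M$. Hence $-4L\le\E\,u^TAu\le(2-h)M$.\qed
\end{proof}

\begin{lemma}\label{lem:split}
Let $s$ be large enough in terms of $h$ and $B$. Then every stable matrix $A$ is $C$-blocky, where $C$ depends only on $h,B,s$. A representation can be found in polynomial time.
\end{lemma}
\begin{proof}
In this proof $O(\cdot)$ hides constants that depend on $h$ and $B$ but not on $s$. Put $\langle u,v\rangle=u^T(A+hI)v$ and $q(v)=\langle v,v\rangle$. Then $|\langle u,v\rangle|\le(B+h)\|u\|_1\|v\|_1$.

Call $\mu$ \emph{diffuse} if its entries are multiples of $s^{-2h-2}$, $\|\mu\|_1=O(1)$ and $\|\mu\|_\infty=O(1/s)$. For diffuse $\mu$, call $e_w+\mu$ \emph{anchored at $w$}. Our construction has $h$ rounds, and each round enlarges the hidden constants a bounded number of times. A diffuse vector has $\|\mu\|_2^2=O(1/s)$, so for large $s$ all diffuse vectors that occur are small. We need two facts.

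\smallskip
\emph{(i) If $\mu$ is diffuse then $q(\mu)>-1/2$. If $v$ is anchored then $q(v)>1/2$.}

Averaging the stability inequalities for $e_w\pm2h\mu$ gives $4h^2\mu^TA\mu\ge1-h$, which implies the first claim. For the second, $q(v)\ge1-h+h\|v\|_2^2\ge1-O(1/s)$.

\smallskip
\emph{(ii) If $x$ is diffuse or anchored, $\nu$ is diffuse and $q(\nu)=O(1/s)$, then $|\langle x,\nu\rangle|<1/2$.}

Take a positive integer $m=O(1)$ with $m\ge q(x)+1$. Applying (i) to $x\pm m\nu$ gives $2m|\langle x,\nu\rangle|<q(x)+1/2+m^2q(\nu)<m$.

\smallskip
We maintain an indexed family $\cal F$ of vectors and, for each $i\in X$, a list $L_i$ of its members. After $t$ rounds the following hold.
\begin{enumerate}
\item[(I1)] Every member is diffuse or anchored, and no two have the same anchor. All entries are multiples of $s^{-2t}$, and all lists have length at most $2^t$.
\item[(I2)] For all $u,v\in{\cal F}$, the number $\langle u,v\rangle$ is within $O(1/s)$ of an integer, denoted by $[u,v]$. The \emph{level} $[v,v]$ of $v$ lies between $1$ and $h$.
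\item[(I3)] $(A+hI)(i,j)=\sum_{u\in L_i}\sum_{v\in L_j}[u,v]$ for all $i,j\in X$.
\end{enumerate}
Initially ${\cal F}=\{e_i:i\in X\}$ and $L_i=(e_i)$. By (I1), the average of $s$ or of $s^2$ distinct members is diffuse, and there are only $O(1)$ possible values of $[u,v]$.

A \emph{sunflower} is a set of $s^2$ members of the same level such that $[u,v]$ has the same value $c$ for all distinct $u,v$ in it. It is \emph{proper} if $c\ne0$. Its \emph{core} is the average $p$ of its members.

\smallskip
\emph{(iii) Let $x$ be diffuse or anchored. If $\langle x,v\rangle$ is within $O(1/s)$ of an integer for each member $v$ of a sunflower, then so is $\langle x,p\rangle$.}

Divide the members into $O(1)$ classes according to the integer nearest to $\langle x,v\rangle$. Suppose that two classes have at least $s$ members each. Take the average of $s$ members from each, and let $\nu$ be the difference. Then $q(\nu)=c-2c+c+O(1/s)$ and $|\langle x,\nu\rangle|\ge1-O(1/s)$, contrary to (ii). So all but $O(s)$ of the $s^2$ members lie in one class, which proves (iii).

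\smallskip
For $\ell=h,h-1,\ldots,1$ we perform a round with two steps.

\emph{Merging.} Suppose that two diffuse members $u,v$ of level $\ell$ have $[u,v]=\ell$. Then $q(u-v)=O(1/s)$, so (ii) gives $[x,u]=[x,v]$ for all $x\in{\cal F}$. Delete $v$ and put $u$ in its place in all lists. This preserves (I1)--(I3). Repeat as long as possible.

\emph{Splitting.} Choose a maximal collection of disjoint proper sunflowers of level $\ell$. For each of them, add its core $p$ to $\cal F$ and replace each of its members $v$ by $v-p$. In the lists, replace $v$ by the two entries $p$ and $v-p$.

Property (I1) persists. Apply (iii) first with $x$ an old member and then with $x$ a core. By bilinearity, all new products are within $O(1/s)$ of integers. For large $s$ rounding is therefore additive, and (I3) persists. The core $p$ has level $c$, and each $v-p$ has level $\ell-c$. Both are nonnegative by (i), and $c\ne0$. Also $\ell-c\ne0$: this follows from (i) if some member is anchored, and from the merging step otherwise. So all new levels lie in $\{1,\ldots,\ell-1\}$, and (I2) persists. No proper sunflower of level $\ell$ remains, and none is created later.

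After the last round there is no proper sunflower. Suppose that some $x\in{\cal F}$ has $[x,v]\ne0$ for more than $C'$ members $v$, with $C'=C'(h,B,s)$ large. By Ramsey's theorem these members contain a sunflower on which $[x,v]$ is a nonzero constant. It is not proper, so its core has $q(p)=O(1/s)$. But $|\langle x,p\rangle|\ge1-O(1/s)$, contrary to (ii). Thus the matrix $([u,v])_{u,v\in{\cal F}}$ has bounded entries and at most $C'$ nonzero entries per row. Now (I3) and Lemma \ref{lem:blocky}(b) give a representation of $A+hI$, and $I$ is blocky.

We always have $|{\cal F}|\le2^h|X|$, so sunflowers can be found by exhaustive search in polynomial time.\qed
\end{proof}

\section{Max-$r$-Lin2-AA}\label{sec:main}

We are ready to describe the systems of small maximum excess. By Lemma \ref{lem:kernel}, the theorem applies with $K=2kr$ to the kernel of every {\sc No}-instance.

\begin{theorem}\label{thm:structure}
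For all $r$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $f$ be a polynomial of degree at most $r$ in $n\le K$ variables with $\E f=0$. If $\max f\le K$, then $\{-1,1\}^n$ can be partitioned into subcubes, each obtained by fixing at most $\varepsilon K$ variables, such that on each subcube
$$2f=P+\sum_jQ_jR_j .$$
Here $P,Q_j,R_j$ are polynomials of degree at most $r$, $P$ has at most $CK$ monomials, and $\sum_j(\len(Q_j)+\len(R_j))\le CK$.

Moreover, in time $2^{\varepsilon K}K^{O(1)}$ plus a polynomial in the input length, we can either find such a partition and such polynomials, or correctly report that $\max f>K$.
\end{theorem}
\begin{proof}
Assume that $\max f\le K$. Take $Z$ and $\Gamma$ from Lemma \ref{lem:local} with $|Z|\le\varepsilon K/3$. Let $\cal C$ be the set of cliques of $\Gamma$. Let $N(I)$ be the set of cliques that touch $I\in{\cal C}$, and let the constant $D$ bound all $|N(I)|$. Then $|{\cal C}|\le DK$.

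\smallskip
\emph{Step 1: a quadratic form.} For $z\in\{-1,1\}^Z$ define a symmetric integral matrix on $\cal C$ by
$$A_z(I,J)=-2^{|N(I)\cap N(J)|}f_{I\cup J}(z)$$
if $I$ and $J$ do not touch, and $A_z(I,J)=0$ otherwise. Every member of ${\cal H}_Z$ is a union of at most two cliques, and a union of two non-touching cliques determines them. Hence
\begin{equation}\label{eq:quad}
2f=P_z-\sum_{I,J\in{\cal C}}A_z(I,J)\chi_I\chi_J ,
\end{equation}
where each nonconstant monomial of $P_z$ is some $\chi_{I\cup J}$ with $N(I)\cap N(J)\ne\emptyset$, possibly with $I=J$. There are at most $D^3K$ of these.

Put $\lambda=2\cdot4^D$. We claim that for all $z$ and all $u\in[-1,1]^{\cal C}$,
\begin{equation}\label{eq:lower}
u^TA_zu\ge-\lambda\,(K-f_\emptyset(z)).
\end{equation}
Mark each clique independently with probability $1/2$. If $I$ is the only marked member of $N(I)$, select it with probability $2^{|N(I)|-D}$, again independently. Distinct selected cliques do not touch. Two non-touching cliques $I,J$ are both selected with probability $4^{-D}2^{|N(I)\cap N(J)|}$.

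Now choose a uniform sign $\sigma$. Independently for each selected $I$, draw its variables with density $1+\sigma u_I\chi_I$ relative to the uniform distribution. Draw the other variables outside $Z$ uniformly. For $F\in{\cal H}_Z$, the mean of $\chi_F$ vanishes unless $F$ is a union of selected cliques. As $\theta_\Gamma(F)\le2$, there are then one or two of them. The terms with one clique vanish when we average over $\sigma$. So the mean of $f$ is $f_\emptyset(z)-u^TA_zu/\lambda$. It is at most $K$, which proves (\ref{eq:lower}).

\smallskip
\emph{Step 2: bounded entries.} Call a pair $\{I,J\}$ \emph{heavy} if the polynomial $z\mapsto A_z(I,J)$ has length more than $B$. By Lemma \ref{lem:length}, a heavy pair has $\E_z|A_z(I,J)|\ge e^{-r}\sqrt B$. Take a maximal matching $M$ of heavy pairs.

Given $z$, choose signs $u_I,u_J$ for each pair of $M$ so that $A_z(I,J)u_Iu_J\le0$. Multiply both by a uniform sign, independently for each pair, and put $u=0$ elsewhere. The mean of $u^TA_zu$ is $-2\sum_{\{I,J\}\in M}|A_z(I,J)|$. Averaging (\ref{eq:lower}) over $z$ gives $2|M|e^{-r}\sqrt B\le\lambda K$. Choose the constant $B$ so that $2|M|\le\varepsilon K/(3r)$, and let ${\cal C}'$ be the set of unmatched cliques. For \emph{every} $z$, all entries of $A_z$ on ${\cal C}'$ lie in $[-B,B]$.

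\smallskip
\emph{Step 3: from typical to arbitrary $z$.} Fix $z$. Inequality (\ref{eq:lower}) may be useless for this $z$, since $f_\emptyset(z)$ can be of order $-K^2$. Let $t$ be the least integer with $2^t>2B$. For $y_1,\ldots,y_t\in\{-1,1\}^Z$ and $T\subseteq[t]$, let $z_T=z\prod_{i\in T}y_i$, with coordinatewise products. Every monomial $\chi$ on $Z$ satisfies
$$\sum_{T\subseteq[t]}\chi(z_T)=\chi(z)\prod_{i=1}^t(1+\chi(y_i))\equiv0\pmod{2^t}.$$
Therefore
\begin{equation}\label{eq:cong}
A_z\equiv-\sum_{T\ne\emptyset}A_{z_T}\pmod{2^t}.
\end{equation}
Since $2^t>2B$, the restriction of $A_z$ to ${\cal C}'$ is a fixed entrywise function of the matrices $A_{z_T}$, $T\ne\emptyset$.

If the $y_i$ are independent and uniform, then each $z_T$ with $T\ne\emptyset$ is uniform. So $\sum_{T\ne\emptyset}f_\emptyset(z_T)$ is a polynomial in the $y_i$ with mean zero. By conditional expectations we find, in polynomial time, values of the $y_i$ that make it nonnegative. As $f_\emptyset\le K$ everywhere, we then have $K-f_\emptyset(z_T)\le2^tK$ for each $T\ne\emptyset$.

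By (\ref{eq:lower}), Lemma \ref{lem:clean} applies to each of these $A_{z_T}$ on ${\cal C}'$, with $L=2^t\lambda K$. Choose $h$ so large that at most $\varepsilon K/(3r)$ cliques are deleted in all $2^t-1$ applications together. Then choose $s$ as Lemmas \ref{lem:clean} and \ref{lem:split} require. Let ${\cal C}''$ be the set of remaining cliques. By Lemma \ref{lem:split}, each of these $A_{z_T}$ is $O(1)$-blocky on ${\cal C}''$. By (\ref{eq:cong}) and Lemma \ref{lem:blocky}(a), so is $A_z$.

\smallskip
\emph{Step 4: the subcubes.} For each $z$, fix the variables of the cliques in ${\cal C}\setminus{\cal C}''$ in all possible ways. Together with $Z$ these are at most $\varepsilon K$ variables. In (\ref{eq:quad}), a term with $I\notin{\cal C}''$ becomes a multiple of $\chi_J$, and likewise with $I$ and $J$ exchanged. Adding these terms to $P_z$ gives a polynomial $P$ with $O(K)$ monomials.

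The other terms come from $O(1)$ blocky matrices. A rectangle ${\cal I}\times{\cal J}$ contributes $\pm(\sum_{I\in{\cal I}}\chi_I)(\sum_{J\in{\cal J}}\chi_J)$, and the factors arising from one blocky matrix have total length at most $2|{\cal C}|$. Substituting the fixed values increases neither lengths nor numbers of monomials. This gives the required form.

\smallskip
Finally, the construction can be run without knowing that $\max f\le K$. We first check the bound on $\len(f)$ from Lemma \ref{lem:length}. After that, the assumption serves only to bound the numbers of variables and cliques discarded in Lemma \ref{lem:local} and in Steps 2 and 3. If any of these bounds fails, we report that $\max f>K$. Otherwise there are at most $2^{\varepsilon K}$ subcubes, and each takes time $K^{O(1)}$.\qed
\end{proof}

\begin{remark}
The products cannot be omitted: the example of Subsection 1.1 keeps $\Theta(n^2)$ monomials when half of its variables are fixed. Nor can we avoid fixing variables. On $n=\lfloor cK^{2/3}\rfloor$ variables, with $c>0$ a small constant, most polynomials $\sum_{i<j}\pm x_ix_j$ have maximum at most $K$, by Hoeffding's inequality and a union bound. There are $2^{\Omega(K^{4/3})}$ of them, but only $2^{O(K\log K)}$ can have the form (\ref{eq:form}) on the whole cube with the bounds of Theorem \ref{thm:structure}.
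\end{remark}

\begin{theorem}\label{thm:sparse}
For all $r$ and $\varepsilon>0$ there are a constant $C$ and an algorithm with the following property. Given an instance $(S,k)$ of {\sc Max-$r$-Lin2-AA}, it runs in time $2^{\varepsilon k}k^{O(1)}+|S|^{O(1)}$ and outputs at most $2^{\varepsilon k}$ formulas in 3-CNF, each with at most $Ck$ clauses. The answer to $(S,k)$ is {\sc Yes} if and only if one of the formulas is satisfiable.
\end{theorem}
\begin{proof}
Put $K=2kr$. By Lemmas \ref{lem:kernel} and \ref{lem:length}, either we recognize a {\sc Yes}-instance, or we may assume that $n\le K$ and that the excess $f$ has length $O(K^2)$. Run the algorithm of Theorem \ref{thm:structure} with $\varepsilon/(2r)$ in place of $\varepsilon$. If it reports $\max f>K$, we again have a {\sc Yes}-instance. For a recognized {\sc Yes}-instance we output one satisfiable clause.

Otherwise we get at most $2^{\varepsilon k}$ subcubes. For each of them we build a Boolean circuit with $O(K)$ binary gates that tests $2f\ge4k$. Introducing a variable for every gate then gives the formula.

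Each monomial needs $O(1)$ gates. The number of ones among $a$ bits can be computed in binary with $O(a)$ gates \cite{Weg}. Discard the products with a zero factor, and let $a_j=\len(Q_j)+\len(R_j)$. We compute $Q_j$ and $R_j$ with $O(a_j)$ gates, and their product with $O(\log^2a_j)=O(a_j)$ more. This is $O(K)$ gates in total. Since $P=2f-\sum_jQ_jR_j$ has length $O(K^2)$, the value $2f$ is now an affine combination of $O(K)$ computed bits, with integral weights of absolute value $O(K^2)$.

Write these weights in base $\lceil\sqrt K\rceil$, so that each has $O(1)$ digits. For every sign, position and digit, count the ones among the bits whose weight has this sign and has this digit in this position. Each bit enters $O(1)$ counts, so this takes $O(K)$ gates. There are $O(\sqrt K)$ counts. Combining them and comparing the result with $4k$ takes $O(\sqrt K\log^2K)=O(K)$ gates.\qed
\end{proof}

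\section{Applications of Theorem \ref{thm:sparse}}\label{sec:app}

\begin{theorem}\label{thm:equiv}
Let $r\ge2$ be fixed. Then {\sc Max-$r$-Lin2-AA} can be solved in time $2^{o(k)}+|S|^{O(1)}$ if and only if {\sc 3-Sat} is subexponential.
\end{theorem}
\begin{proof}
Suppose that {\sc 3-Sat} is subexponential. By Lemmas \ref{lem:kernel} and \ref{lem:length} we may assume that the instance has size $k^{O(1)}$. Let ${\cal A}_j$ apply Theorem \ref{thm:sparse} with $\varepsilon=1/j$ and then solve all the formulas. It is always correct, and for fixed $j$ it takes time $O(2^{2k/j})$. All constants are computable, so we can run ${\cal A}_1,{\cal A}_2,\ldots$ in parallel, giving ${\cal A}_j$ a share $2^{-j}$ of the steps, until one of them stops. This takes time $O(2^{\delta k})$ for every $\delta>0$, that is, time $2^{o(k)}$.

The converse is standard; cf.\ \cite{KW}. By \cite{IPZ} it suffices to consider formulas with $O(N)$ clauses. The usual reduction through {\sc Not-All-Equal-3-Sat} turns such a formula into an instance of {\sc Max Cut} on a multigraph with $O(N)$ edges. This is an instance of {\sc Max-2-Lin2-AA} with $k=O(N)$.\qed
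\end{proof}

In {\sc Max-$r$-CSP-AA} over a domain of size $q$ we are given constraints with positive integral weights, each on at most $r$ variables. Let $\alpha$ be the expected weight satisfied by a uniformly random assignment. We must decide whether weight at least $\alpha+k$ can be satisfied. Special cases are {\sc Max-$r$-Sat} and {\sc Max-$q$-Cut} above average.

\begin{corollary}\label{cor:csp}
If {\sc 3-Sat} is subexponential, then for all fixed $r$ and $q$, {\sc Max-$r$-CSP-AA} can be solved in time $2^{o(k)}$ plus a polynomial in the input length.
\end{corollary}
\begin{proof}
Identify the domain with $\mathbb{Z}_q$, let $b=\lceil\log_2q\rceil$, and fix a surjection $\pi:\{-1,1\}^b\to\mathbb{Z}_q$. Substitute $\pi(y_i)+a_i$ for the $i$th variable, where $y_i$ is a block of $b$ Boolean variables and $a_i\in\mathbb{Z}_q$ is a shift. Let $g(y)$ be the satisfied weight. For any shifts, $\max g$ is the optimum of the instance. The average of $\E_yg$ over all shifts is $\alpha$, so conditional expectations give shifts with $\E g\ge\alpha$.

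Now $f=2^{rb}(g-\E g)$ has integral coefficients, mean zero and degree at most $rb$. The answer is {\sc Yes} if and only if $\max f\ge k'$, where $k'=\lceil2^{rb}(\alpha+k-\E g)\rceil\le2^{rb}k$. If $k'\le0$ this holds trivially. Otherwise apply Theorem \ref{thm:equiv} to the system with excess $2f$ and parameter $k'$.\qed
\end{proof}

In {\sc Balanced Subgraph}, each edge of a graph demands either equal or different colors at its ends, and we seek a 2-coloring that meets as many demands as possible. {\sc Max Cut} is the case where all edges demand different colors. In a connected graph with $n$ vertices and $m$ edges, at least $m/2+(n-1)/4$ demands can be met \cite{CFG}. For {\sc Max Cut} this is the Edwards-Erd{\H o}s bound.

\begin{corollary}\label{cor:ee}
If {\sc 3-Sat} is subexponential, then we can decide in time $2^{o(k)}+n^{O(1)}$ whether at least $m/2+(n-1)/4+k$ demands can be met in a connected graph.
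\end{corollary}
\begin{proof}
Etscheid and Mnich \cite{EM} reduce the problem in polynomial time to an instance with $O(k)$ vertices, without increasing $k$. For each edge $ij$ of that instance write the equation $x_ix_j=1$ or $x_ix_j=-1$, according to its demand, with weight 4. The question becomes whether weight $W/2+(n-1+4k)$ can be satisfied. As $n-1+4k=O(k)$, Theorem \ref{thm:equiv} applies.\qed
\end{proof}

The preprints \cite{Claude,OpenAI} assert the hypothesis of both corollaries.

\section{Open Problems}\label{sec:op}

Does Theorem \ref{thm:sparse} have an analogue for equations of unbounded length? More precisely, does {\sc MaxLin2-AA} reduce to $2^{\varepsilon k}$ instances of itself with $O(k)$ equations? Our proof uses the bound on $r$ throughout Section \ref{sec:local}. A $2^{o(k)}$-time algorithm for {\sc MaxLin2-AA} would find nearest codewords in arbitrary binary linear codes of length $m$ in time $2^{o(m)}$.

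The constant $C$ in Theorem \ref{thm:structure} grows very quickly with $r$ and $1/\varepsilon$, so the saving hidden in $2^{o(k)}$ is small. Can $C$ be taken polynomial in $1/\varepsilon$ for fixed $r$? If the construction were also efficient, the quantitative {\sc 3-Sat} bounds quoted in \cite{KPSXZ} would give time $2^{k/(\log k)^{\Omega(1)}}$.

Finally, ordering problems such as {\sc Max Acyclic Subgraph} are fixed-parameter tractable above average \cite{GKSY}, but Corollary \ref{cor:csp} does not cover them, because their domain is unbounded. Are they solvable in time $2^{o(k)}$ plus a polynomial if {\sc 3-Sat} is subexponential?

\end{document}
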